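\documentclass[a4paper, oneside, 11pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\let\epsilon=\varepsilon

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}

\title{\textbf{A short proof of the structure theorem for mean equicontinuous factor maps}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hauser introduced mean equicontinuous factor maps for actions of countable amenable groups. He proved that such a map is a topo-isomorphic factor map followed by an equicontinuous one if the actions are minimal or weakly mean equicontinuous, and he obtained the converse in the second case. We give a short, self-contained proof of both directions. It uses neither disintegration nor any ergodic theorem, and it needs no assumption on the actions. In particular, it answers the two questions left open in Hauser's article.
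\end{abstract}

\section{Introduction}\label{sec:introduction}

Many structure theorems of topological dynamics describe a factor map as a composition of simpler ones \cite{Aus88}. A result of this kind is known for mean equicontinuity, a notion that goes back to Fomin \cite{Fom51}: the mean equicontinuous actions are precisely the topo-isomorphic extensions of equicontinuous actions. This is due to Li, Tu and Ye \cite{LTY15} and Downarowicz and Glasner \cite{DG16} for minimal actions of $\mathbb{Z}$. See \cite{QZ20} for general actions of $\mathbb{Z}$ and \cite{FGL22} for amenable groups.

The relative version of this result is the subject of \cite{Hau24}. To state it, let a countable amenable group $G$ act on a compact metric space $(X,d)$. The \emph{Weyl pseudometric} is
\[D(x,x'):=\sup_{(F_n)}\limsup_{n\to\infty}\frac{1}{|F_n|}\sum_{g\in F_n}d(g.x,g.x'),\]
where $(F_n)$ runs through the left F\o lner sequences of $G$. For a factor map $\pi\colon X\to Y$ let $R(\pi)$ be the set of pairs $(x,x')$ with $\pi(x)=\pi(x')$, and let $BP(\pi)$ be the set of pairs in $R(\pi)$ at which $D$ vanishes.

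\begin{definition}[{\cite[Definition 1.1]{Hau24}}]
A factor map $\pi$ is \emph{mean equicontinuous} if every convergent sequence $(x_n,x_n')\to(x,x')$ in $R(\pi)$ satisfies
\[D(x_n,x_n')\to 0\quad\Longleftrightarrow\quad D(x,x')=0.\]
\end{definition}

We will prove the following structure theorem.

\begin{theorem}\label{the:main}
Let $\pi\colon X\to Y$ be a factor map between actions of a countable amenable group on compact metric spaces. The following are equivalent.
\begin{itemize}
\item[(i)] $\pi$ is mean equicontinuous.
\item[(ii)] $\pi=\psi\circ\phi$ for a topo-isomorphic factor map $\phi\colon X\to Z$ and an equicontinuous factor map $\psi\colon Z\to Y$.
\end{itemize}
The decomposition is unique up to conjugacy, and $\phi$ can be taken to be the quotient map $X\to X/BP(\pi)$.
\end{theorem}

In \cite{Hau24} the implication (i)$\Rightarrow$(ii) is proved for minimal actions (Theorem 10.1) and for weakly mean equicontinuous actions (Theorem 10.3). The latter are the actions for which each orbit closure carries a single invariant measure, depending continuously on the point. The converse is proved for weakly mean equicontinuous actions (Corollary 11.2), and uniqueness is proved in general (Corollary 10.6). Two questions are left open there: whether (i)$\Rightarrow$(ii) always holds, and whether a topo-isomorphic map followed by a mean equicontinuous one is always mean equicontinuous. Theorems \ref{the:decomposition} and \ref{the:composition} below answer both affirmatively. Neighbouring problems have since been studied in \cite{Hau25,HL26,Liu26}, but we know of no proof of the relative theorem other than the one in \cite{Hau24}.

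Our proof consists of three short arguments. Let us compare each with the one it replaces.

First, one needs that $\phi$ is topo-isomorphic if $D$ vanishes on $R(\phi)$. The proof in \cite[Theorem 8.1]{Hau24} follows \cite[Theorem 3.8]{LTY15} and \cite[Theorem 3.15]{FGL22}. It disintegrates an invariant measure, forms the relatively independent joining, passes to an ergodic component and picks a generic point. We instead take any Borel section of $\phi$ and observe that suitable translates of it converge almost everywhere to an inverse of $\phi$. The only tools are the bounded and monotone convergence theorems.

Second, one needs that $X/BP(\pi)\to Y$ is equicontinuous. In \cite{Hau24} this follows from a study of the regionally proximal relation, combined with \cite[Corollary 7.9]{Aus88} in the minimal case and with the lifting property below in the other case. We obtain it by applying the definition of mean equicontinuity twice, once to a sequence of pairs and once to a sequence of their translates. The quotient by $BP(\pi)$ is taken from \cite{Hau24}, and the invariance of $D$ is exploited in a similar way in \cite[Proposition 3.1]{Hau24}.

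Third, the converse needs that the property $D(x_n,x_n')\to0$ lifts through topo-isomorphic maps. In \cite[Section 7 and Theorem 8.4]{Hau24} this is shown by approximating point separating families of functions in $L^1$, which is where weak mean equicontinuity enters. We take a limit of invariant measures on $X^2$ instead. This adapts the use of joinings in \cite[Theorem 2.1]{DG16}, where the base is equicontinuous; see also \cite{FGL22}.

No result of these articles is used in our proofs. In Section \ref{sec:distality} we also recover the characterizations of equicontinuous and of topo-isomorphic factor maps from \cite{Hau24}.

\section{Preliminaries}\label{sec:preliminaries}

\subsection{Actions}

Throughout, $G$ is a countable amenable group acting by homeomorphisms on non-empty compact metric spaces. All metrics are denoted by $d$. On $X^2$ we use the diagonal action, and $\Delta_X$ is the diagonal. A \emph{F\o lner sequence} is a sequence of non-empty finite sets $F_n\subseteq G$ with $|gF_n\triangle F_n|/|F_n|\to0$ for each $g\in G$.

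The set $\mathcal{M}_G(X)$ of invariant Borel probability measures is weak*-compact and metrizable. By the Krylov--Bogolyubov argument, it contains every weak*-cluster point of $|F_n|^{-1}\sum_{g\in F_n}\delta_{g.x}$, for every $x\in X$ and every F\o lner sequence $(F_n)$.

We write $\check d(x,x'):=\inf_{g}d(g.x,g.x')$ and $\hat d(x,x'):=\sup_g d(g.x,g.x')$. Both functions are invariant. So is the pseudometric $D$, because $(F_ng)$ is a F\o lner sequence if and only if $(F_n)$ is. Moreover,
\begin{equation}\label{eq:between}
\check d\leq d\leq\hat d\qquad\text{and}\qquad\check d\leq D\leq\hat d.
\end{equation}

\subsection{Factor maps}

A \emph{factor map} is a continuous equivariant surjection, and a \emph{conjugacy} is an injective factor map. If $R\subseteq X^2$ is a closed invariant equivalence relation, then $X/R$ is compact and metrizable and $X\to X/R$ is a factor map. Every factor map $\pi$ with $R\subseteq R(\pi)$ factors through it.

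Let $P(\pi)$ be the set of pairs in $R(\pi)$ at which $\check d$ vanishes. Let $RP(\pi)$ be the set of limits of sequences in $R(\pi)$ along which $\check d\to0$. Then
\[\Delta_X\subseteq BP(\pi)\subseteq P(\pi)\subseteq RP(\pi)\subseteq R(\pi).\]
A factor map $\pi\colon X\to Y$ is
\begin{itemize}
\item \emph{proximal} if $P(\pi)=R(\pi)$, and \emph{Banach proximal} if $BP(\pi)=R(\pi)$;
\item \emph{distal} if $P(\pi)=\Delta_X$, and \emph{Banach distal} if $BP(\pi)=\Delta_X$;
\item \emph{equicontinuous} if $\hat d\to 0$ along every sequence in $R(\pi)$ along which $d\to0$;
\item \emph{topo-isomorphic} if for each $\mu\in\mathcal{M}_G(X)$ there are invariant Borel sets $X_0\subseteq X$ and $Y_0\subseteq Y$ such that $\mu(X_0)=1$ and $\pi$ maps $X_0$ bijectively onto $Y_0$ with Borel inverse.
\end{itemize}

\begin{remark}
The last condition says that $\pi$ is an isomorphism of measure preserving actions for every invariant measure. This is the definition given in the introduction of \cite{Hau24}, and it is the property established in the proofs there. The wording of \cite[Section 2.2]{Hau24} also asks for $X_0=\pi^{-1}(Y_0)$. That requirement has to be omitted, since there are minimal mean equicontinuous actions with no singleton fibre over their maximal equicontinuous factor \cite{DG16}.
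\end{remark}

\subsection{Two elementary observations}

Both of the following facts also appear in \cite{Hau24}.

\begin{lemma}\label{lem:push}
Let $\phi\colon X\to Z$ be a factor map and $(x_n,x_n')$ a sequence in $X^2$. If $D(x_n,x_n')\to0$, then $D(\phi(x_n),\phi(x_n'))\to0$. The same holds with $\check d$ in place of $D$.
\end{lemma}
\begin{proof}
Let $\epsilon>0$. As $\phi$ is uniformly continuous and $Z$ is bounded, there is $K>0$ with $d(\phi(x),\phi(x'))\leq\epsilon+Kd(x,x')$ on $X^2$. This inequality passes to averages and infima along orbits, so it also holds for $D$ and for $\check d$.
\end{proof}

Taking $\phi=\mathrm{id}$ shows that the choice of metrics is irrelevant.

\begin{lemma}\label{lem:equi}
An equicontinuous factor map $\psi\colon Z\to Y$ is mean equicontinuous and satisfies $RP(\psi)=\Delta_Z$.
\end{lemma}
\begin{proof}
Let $(z_n,z_n')\to(z,z')$ in $R(\psi)$. If $\check d(z_n,z_n')\to0$, then $d(g_n.z_n,g_n.z_n')\to0$ for suitable $g_n\in G$, and hence $\hat d(z_n,z_n')=\hat d(g_n.z_n,g_n.z_n')\to0$. By \eqref{eq:between} we get
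\[\check d(z_n,z_n')\to0\iff D(z_n,z_n')\to0\iff d(z_n,z_n')\to0\iff z=z'.\]
In particular $RP(\psi)=\Delta_Z$, so $z=z'$ is also equivalent to $D(z,z')=0$.
\end{proof}

\section{Topo-isomorphy and Banach proximality}\label{sec:topo}

The equivalence of (i) and (ii) below is contained in \cite[Theorem 8.1]{Hau24}. Condition (iii) is treated in \cite[Theorem 8.4]{Hau24} for weakly mean equicontinuous actions.

\begin{theorem}\label{the:topo}
The following are equivalent for every factor map $\phi\colon X\to Z$.
\begin{itemize}
\item[(i)] $\phi$ is topo-isomorphic.
\item[(ii)] $\phi$ is Banach proximal.
\item[(iii)] Every sequence $(x_n,x_n')$ in $X^2$ with $D(\phi(x_n),\phi(x_n'))\to0$ satisfies $D(x_n,x_n')\to0$.
\end{itemize}
\end{theorem}
\begin{proof}
`(ii)$\Rightarrow$(i)': There is a Borel \emph{section} of $\phi$, that is, a Borel map $s\colon Z\to X$ with $\phi\circ s=\mathrm{id}$. This is classical \cite{FM43}, and we recall the reason. The space $X$ is the image of the Cantor set $C\subseteq[0,1]$ under a continuous map $c$ \cite[Theorem 4.18]{Kec95}. The function $m(z):=\min(\phi\circ c)^{-1}(z)$ is Borel, since each set $\{m\leq t\}=\phi(c(C\cap[0,t]))$ is compact. So we can take $s:=c\circ m$.

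For $g\in G$ the translate $s_g(z):=g.s(g^{-1}.z)$ is again a Borel section. Let $\mu\in\mathcal{M}_G(X)$ and let $(F_n)$ be a F\o lner sequence. Substituting $g.x$ for $x$ in the term with index $g$ gives
\[\frac{1}{|F_n|}\sum_{g\in F_n}\int d\big(x,s_g(\phi(x))\big)\,d\mu(x)
=\int\frac{1}{|F_n|}\sum_{g\in F_n}d\big(g.x,g.s(\phi(x))\big)\,d\mu(x).\]
Each pair $(x,s(\phi(x)))$ lies in $R(\phi)$. By (ii), the bounded integrand on the right therefore tends to $0$ at every point, and so both sides tend to $0$. Hence we find sections $\sigma_1,\sigma_2,\dots$ among the $s_g$ with $\int d(x,\sigma_k(\phi(x)))\,d\mu(x)\leq2^{-k}$. Summing over $k$, we see that
\begin{equation}\label{eq:inverse}
\sigma_k(\phi(x))\to x\qquad\text{for $\mu$-almost every }x.
\end{equation}

Let $X_0$ be the set of points on whose entire orbit this convergence holds. It is invariant and Borel, and $\mu(X_0)=1$ because $G$ is countable. The map $\sigma:=\lim_k\sigma_k$ is Borel on the Borel set where the limit exists, and there $\phi\circ\sigma=\mathrm{id}$ by continuity of $\phi$. On $X_0$ we have $\sigma\circ\phi=\mathrm{id}$. Thus $\phi(X_0)=\sigma^{-1}(X_0)$ is an invariant Borel set, on which $\sigma$ is a Borel inverse of $\phi|_{X_0}$.

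\smallskip\noindent
`(i)$\Rightarrow$(iii)': Otherwise, after passing to a subsequence, we have $D(x_n,x_n')>\epsilon>0$ for all $n$, while $D(\phi(x_n),\phi(x_n'))\to0$. Put $\rho(x,x'):=d(\phi(x),\phi(x'))$. For each $n$ choose a F\o lner sequence along which the averages of $d$ over the orbit of $(x_n,x_n')$ converge to a number larger than $\epsilon$. A cluster point of the corresponding averages of Dirac measures is a measure $\lambda_n\in\mathcal{M}_G(X^2)$ with
\[\int d\,d\lambda_n>\epsilon\qquad\text{and}\qquad\int\rho\,d\lambda_n\leq D(\phi(x_n),\phi(x_n')).\]
Let $\lambda\in\mathcal{M}_G(X^2)$ be a cluster point of $(\lambda_n)$. Then $\int d\,d\lambda\geq\epsilon$ and $\int\rho\,d\lambda=0$, so $\lambda(R(\phi))=1$.

Apply (i) to the average of the two marginals of $\lambda$. This gives a Borel set $X_0$, of full measure for both marginals, on which $\phi$ is injective. Then $\lambda$ is concentrated on $X_0^2\cap R(\phi)\subseteq\Delta_X$, which contradicts $\int d\,d\lambda\geq\epsilon$.

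\smallskip\noindent
`(iii)$\Rightarrow$(ii)': Apply (iii) to constant sequences in $R(\phi)$.
\end{proof}

\section{Decomposing factor maps}\label{sec:decomposition}

\subsection{Existence}

\begin{theorem}\label{the:decomposition}
If $\pi\colon X\to Y$ is mean equicontinuous, then $BP(\pi)$ is a closed invariant equivalence relation, the quotient map $\phi\colon X\to X/BP(\pi)$ is topo-isomorphic, and the induced map $\psi\colon X/BP(\pi)\to Y$ is equicontinuous.
\end{theorem}
\begin{proof}
As $D$ is an invariant pseudometric, $BP(\pi)$ is an invariant equivalence relation. It is closed, since $D$ vanishes along any convergent sequence in $BP(\pi)$, and hence at its limit. We have $R(\phi)=BP(\pi)$, so $\phi$ is Banach proximal, and it is topo-isomorphic by Theorem \ref{the:topo}.

Suppose that $\psi$ is not equicontinuous. Lifting to $X$, we find $\epsilon>0$, pairs $(x_n,x_n')\in R(\pi)$ and elements $g_n\in G$ with
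\[d(\phi(x_n),\phi(x_n'))\to0\qquad\text{and}\qquad d(\phi(g_n.x_n),\phi(g_n.x_n'))\geq\epsilon.\]
By compactness we may assume that $(x_n,x_n')\to(x,x')$ and $(g_n.x_n,g_n.x_n')\to(u,u')$ in $R(\pi)$. Then $\phi(x)=\phi(x')$ and $\phi(u)\neq\phi(u')$, which means that $D(x,x')=0$ and $D(u,u')>0$. By mean equicontinuity, $D(x_n,x_n')$ tends to $0$ and $D(g_n.x_n,g_n.x_n')$ does not. But these two sequences are equal, because $D$ is invariant.
\end{proof}

\subsection{Uniqueness}

\begin{proposition}\label{pro:unique}
Let $\pi=\psi\circ\phi$ with $\phi\colon X\to Z$ topo-isomorphic and $\psi\colon Z\to Y$ equicontinuous. Then
\[R(\phi)=BP(\pi)=P(\pi)=RP(\pi).\]
If $\pi=\psi'\circ\phi'$ is a second such decomposition, then $\phi'=\iota\circ\phi$ and $\psi=\psi'\circ\iota$ for a conjugacy $\iota$.
\end{proposition}
\begin{proof}
Theorem \ref{the:topo} gives $R(\phi)\subseteq BP(\pi)\subseteq P(\pi)\subseteq RP(\pi)$. By Lemmas \ref{lem:push} and \ref{lem:equi}, $\phi\times\phi$ maps $RP(\pi)$ into $RP(\psi)=\Delta_Z$. Hence $RP(\pi)\subseteq R(\phi)$. For a second decomposition we obtain $R(\phi')=R(\phi)$, so $\iota(\phi(x)):=\phi'(x)$ defines the required conjugacy.
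\end{proof}

\section{Composing factor maps}\label{sec:composition}

The next theorem is \cite[Theorem 11.1]{Hau24} without the assumption of weak mean equicontinuity.

\begin{theorem}\label{the:composition}
If $\phi\colon X\to Z$ is topo-isomorphic and $\psi\colon Z\to Y$ is mean equicontinuous, then $\psi\circ\phi$ is mean equicontinuous.
\end{theorem}
\begin{proof}
Let $(x_n,x_n')\to(x,x')$ in $R(\psi\circ\phi)$, and let $(z_n,z_n')\to(z,z')$ be the image sequence in $R(\psi)$. Then
\[D(x_n,x_n')\to0\iff D(z_n,z_n')\to0\iff D(z,z')=0\iff D(x,x')=0.\]
The middle equivalence is the mean equicontinuity of $\psi$. The outer two follow from Lemma \ref{lem:push} and Theorem \ref{the:topo}(iii), applied to $(x_n,x_n')$ and to the constant sequence $(x,x')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{the:main}]
Theorem \ref{the:decomposition} gives (i)$\Rightarrow$(ii), with $\phi$ the quotient by $BP(\pi)$. Lemma \ref{lem:equi} and Theorem \ref{the:composition} give (ii)$\Rightarrow$(i). Uniqueness is Proposition \ref{pro:unique}.
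\end{proof}

\section{Distality and proximality}\label{sec:distality}

We finish by deducing the remaining theorems stated in the introduction of \cite{Hau24}; see Theorems 5.2, 9.1 and 9.2 there.

\begin{corollary}
Let $\pi$ be a factor map.
\begin{itemize}
\item[(a)] If $\pi$ is mean equicontinuous, then $BP(\pi)$, $P(\pi)$ and $RP(\pi)$ are one and the same closed invariant equivalence relation.
\item[(b)] $\pi$ is equicontinuous if and only if it is mean equicontinuous and distal. Here `distal' may be replaced by `Banach distal'.
\item[(c)] $\pi$ is topo-isomorphic if and only if it is mean equicontinuous and proximal. Here `proximal' may be replaced by `$RP(\pi)=R(\pi)$'.
\end{itemize}
\end{corollary}
\begin{proof}
(a): Combine Theorem \ref{the:decomposition} and Proposition \ref{pro:unique}. This also justifies the replacements in (b) and (c).

(b): An equicontinuous map is mean equicontinuous and distal by Lemma \ref{lem:equi}. If $\pi$ is mean equicontinuous and $BP(\pi)=\Delta_X$, then the map $\phi$ of Theorem \ref{the:decomposition} is a conjugacy, so $\pi$ is equicontinuous.

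(c): By Theorem \ref{the:topo}, $\pi$ is topo-isomorphic if and only if $D$ vanishes on $R(\pi)$. In this case $\pi$ is clearly mean equicontinuous and proximal. Conversely, these two properties and (a) give $BP(\pi)=P(\pi)=R(\pi)$.
\end{proof}

\end{document}
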